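\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\dR}{\dot{\mathcal R}}
\newcommand{\dL}{\dot{\mathcal L}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Heat kernel asymptotics]{A short proof of the heat kernel asymptotics for Kohn Laplacians on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian CR line bundle over a possibly non-compact CR manifold of dimension $2n+1$ satisfying condition $Y(q)$, and let $\Box^q_{b,k}$ be the Kohn Laplacian of $L^k$. Hsiao and Zhu determined the limit of $k^{-(n+1)}e^{-\frac tk\Box^q_{b,k}}(x,x)$ as $k\to\infty$. We derive their theorem from the formulas of Mehler and Duhamel. The proof needs no subelliptic estimate uniform in $k$, and it gives a locally uniform error $O(k^{-1/2})$. The same argument yields their $\R$-equivariant theorem.
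\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $L$ be a Hermitian CR line bundle over an orientable CR manifold $X$ of dimension $2n+1$, $n\ge1$. For compact $X$, Morse inequalities for the powers $L^k$ are due to Hsiao and Marinescu \cite{HM12}, who worked with Szeg\H{o} kernels. The heat equation approach, developed on complex manifolds by Bismut \cite{B87}, Demailly \cite{D91} and Bouche \cite{Bo90} (see also \cite[Section 1.6]{MM07}), was brought to CR manifolds by Hsiao and Zhu \cite{HZ23}. They found the leading term, as $k\to\infty$, of the heat kernel of the Kohn Laplacian of $L^k$. Their work has been continued for non-degenerate CR manifolds on which $Y(q)$ fails \cite{HHS25} and for complex manifolds with boundary \cite{HMZ26}. Here we give a simpler proof of the two main theorems of \cite{HZ23}.

We begin with the statements; the definitions are recalled in Section~\ref{sec:prelim}. The manifold $X$ need not be compact. Let $\Box^q_{b,k}$ be the Gaffney extension of the Kohn Laplacian on $(0,q)$-forms with values in $L^k$. Let $\mathcal L_x$ be the Levi form and $\mathcal R^\phi_x$ the curvature form of a local weight $\phi$ of $L$. The corresponding endomorphisms of $T^{1,0}_xX$ are $\dL_x$ and $\dR^\phi_x$. Given an orthonormal basis $\{U_j\}$ of $T^{1,0}_xX$ with dual basis $\{\omega^j\}$, define endomorphisms of $T^{*0,q}_xX$ by
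\[
\begin{split}
\omega_x^\eta&=\sum_{j,l=1}^n(\mathcal R^\phi_x-2\eta\mathcal L_x)(U_l,\ol U_j)\,\ol\omega^j\wedge(\ol\omega^l\wedge)^*,\\
\mathcal K_x(t,\eta)&=\frac1{(2\pi)^{n+1}}\frac{\det(\dR^\phi_x-2\eta\dL_x)}{\det\big(1-e^{-t(\dR^\phi_x-2\eta\dL_x)}\big)}\,e^{-t\omega^\eta_x}.
\end{split}
\]
A zero eigenvalue contributes the factor $1/t$ to the quotient.

\begin{thm}\label{main}
Let $0\le q\le n$ and assume that $X$ satisfies $Y(q)$. For every compact set $K\subset X$ and every compact interval $I\subset\R_+$ there is $C>0$ such that, for all $k\in\N$, $x\in K$ and $t\in I$,
\begin{gather}
\big|e^{-t\Box^q_{b,k}}(x,x)\big|+\big|e^{-\frac tk\Box^q_{b,k}}(x,x)\big|\le Ck^{n+1},\label{bound}\\
\Big|k^{-(n+1)}e^{-\frac tk\Box^q_{b,k}}(x,x)-\int_\R\mathcal K_x(t,\eta)\,d\eta\Big|\le\frac C{\sqrt k}.\label{limit}
\end{gather}
\end{thm}

This contains \cite[Theorem 1.1]{HZ23}, where the convergence is pointwise and no rate is given. It also shows that the integral does not depend on $\phi$.

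When $X$ carries a transversal CR $\R$-action with generator $T$, condition $Y(q)$ can be traded for a frequency cut-off. Put
\[
e^{-t\Box^q_{b,k,\le k\delta}}=e^{-t\Box^q_{b,k}}\circ1_{[-k\delta,k\delta]}(-iT).
\]
The next statement is \cite[Theorem 1.3]{HZ23}.

\begin{thm}\label{mainR}
Let $X$ carry a transversal CR $\R$-action, and let $L$, the metrics and the weight $\phi$ be as in Section~\ref{sec:action}. Let $0\le q\le n$ and $\delta>0$. Then \eqref{bound} holds with $\Box^q_{b,k,\le k\delta}$ in place of $\Box^q_{b,k}$, and for all $x\in X$ and $t>0$,
\begin{equation}\label{limitR}
\lim_{k\to\infty}k^{-(n+1)}e^{-\frac tk\Box^q_{b,k,\le k\delta}}(x,x)=\int_{-\delta}^\delta\mathcal K_x(t,\eta)\,d\eta.
\end{equation}
\end{thm}

The Morse inequalities follow from these theorems as in \cite[Section 5]{HZ23}, and we do not repeat that deduction.

The proof in \cite{HZ23} rescales the true heat kernel. It needs Kohn's estimates of all orders, uniformly for the rescaled operators, and obtains them by going through Kohn's proof. It then bounds the kernels by means of Sobolev spaces of negative order, extracts a convergent subsequence, and identifies the limit by a uniqueness argument on a weighted Heisenberg group.

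None of these steps occurs below. We estimate the derivatives of a single explicit function, the model kernel, which $Y(q)$ makes a Schwartz function. About the true heat semigroup we use only that it is a self-adjoint contraction semigroup and that, for each fixed $k$, its kernel is continuous. This is enough because $e^{-2t\Box}(p,p)$ is the Gram matrix of $e^{-t\Box}(\cdot,p)$, so that we need only approximate the latter in $L^2$. Duhamel's formula bounds the error by a small multiple of the same $L^2$ norms at nearby points, and this term can be absorbed.

The ingredients are classical. Comparison with a frozen model is E.~E.~Levi's parametrix method. The closest earlier works are those of Stanton and Tartakoff \cite{ST84} and of Beals, Greiner and Stanton \cite{BGS84}. They treat a fixed Kohn Laplacian at small time, by successive approximation and by a pseudodifferential calculus respectively. We use only the first approximation and never compose two approximate kernels. The model kernel comes from Mehler's formula by a partial Fourier transform, as in \cite{G77,H76,BR09,HZ23}. We count weights in the manner of Folland and Stein \cite{FS74}, giving $k$ the weight two; for a grading argument on complex manifolds see \cite{LH22}. The absorption step is the usual one from interior regularity theory.

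Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:estimate} we construct the approximate heat kernel and estimate its error. Theorem~\ref{main} is proved in Section~\ref{sec:asymptotics}, and Theorem~\ref{mainR} in Section~\ref{sec:R}.

The letters $C$ and $c$ stand for positive constants which may change from line to line but never depend on $k$.

\section{Preliminary}\label{sec:prelim}

\subsection{Standard notations}

We write $\N=\{1,2,\dots\}$, $\R_+=(0,\infty)$ and $a^\pm=\max(\pm a,0)$. Linear maps between finite-dimensional Hermitian spaces carry the Hilbert--Schmidt norm $|\cdot|$. The $L^2$ norm is $\|\cdot\|$. For a one-form $\alpha$, our convention is $d\alpha(U,V)=U\alpha(V)-V\alpha(U)-\alpha([U,V])$. On $H_n=\C^n\times\R$ we use coordinates $(z,\theta)$, $z_j=x_{2j-1}+ix_{2j}$, and we put $dv(z)=2^ndx_1\cdots dx_{2n}$ and $dv_{H_n}=dv(z)\,d\theta$.

\subsection{Set up}

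As usual, $\C TX$ carries the Hermitian extension $\langle\,\cdot\mid\cdot\,\rangle$ of a Riemannian metric for which $T^{1,0}X\perp T^{0,1}X$. The volume form is $dv_X$ and the distance is $d(x,y)$. Let $T$ be a real unit vector field orthogonal to $T^{1,0}X\oplus T^{0,1}X$. Let $\omega_0$ be the one-form which annihilates this bundle and has $\omega_0(T)=-1$. Forms of type $(1,0)$ or $(0,1)$ annihilate $T$.

The bundle $L$ has local frames $\mathbf s$ with CR transition functions, and $\dbar_{b,k}(u\otimes\mathbf s^k)=\dbar_bu\otimes\mathbf s^k$. The local weight is defined by $|\mathbf s|^2=e^{-\phi}$. For $U,V\in T^{1,0}_xX$,
\begin{equation}\label{forms}
2\mathcal L_x(U,\ol V)=i\,d\omega_0(U,\ol V),\qquad
\mathcal R^\phi_x(U,\ol V)=i\,d\gamma(U,\ol V),
\end{equation}
where $\gamma=\frac1{2i}(\dbar_b\phi-\pa_b\phi)$ is a real one-form. We set $\langle\dL_xU\mid V\rangle=\mathcal L_x(U,\ol V)$ and $\langle\dR^\phi_xU\mid V\rangle=\mathcal R^\phi_x(U,\ol V)$.

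\begin{defin}
Condition $Y(q)$ requires that each $\dL_x$ have $\max(n+1-q,q+1)$ non-zero eigenvalues of one sign, or else $\min(n+1-q,q+1)$ non-zero eigenvalues of each sign.
\end{defin}

The Gaffney extension is $\Box^q_{b,k}=\dbar_{b,k}^*\dbar_{b,k}+\dbar_{b,k}\dbar_{b,k}^*$, where $\dbar_{b,k}$ has its maximal domain in $L^2$ and $\dbar^*_{b,k}$ is its Hilbert space adjoint. It is a non-negative self-adjoint operator on $L^2(X,\mathcal E)$, $\mathcal E=T^{*0,q}X\otimes L^k$, and its domain contains $\mathscr C^\infty_c(X,\mathcal E)$. If $Y(q)$ holds, then for each fixed $k$ the kernel $e^{-t\Box^q_{b,k}}(x,y)$ is smooth on $\R_+\times X\times X$. This is the standard consequence of Kohn's local regularity theorem \cite{K65,FK72} which gives a meaning to the statement of Theorem~\ref{main}. We use it only through the continuity of the kernel.

\begin{lem}\label{gram}
Let $P\ge0$ be a self-adjoint operator on $L^2(X,\mathcal E)$ whose heat kernel is continuous on $\R_+\times X\times X$. Then $A_p(t):=e^{-tP}(\cdot,p)$ maps $\mathcal E_p$ to $L^2(X,\mathcal E)$, depends continuously on $p$, and satisfies
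\begin{equation}\label{e:gram}
A_x(t)^*A_y(t)=e^{-2tP}(x,y),\qquad A_p(t+s)=e^{-sP}A_p(t).
\end{equation}
\end{lem}

\begin{proof}
Let $u_j\in\mathscr C^\infty_c$ be mollifiers tending to the Dirac mass at $p$ with value $v\in\mathcal E_p$. As $j,l\to\infty$,
\[
(e^{-tP}u_j\mid e^{-tP}u_l)=(e^{-2tP}u_j\mid u_l)\to\langle e^{-2tP}(p,p)v\mid v\rangle.
\]
So $e^{-tP}u_j$ is a Cauchy sequence in $L^2$. Its pointwise limit is $A_p(t)v$. Passing to the limit in the semigroup law gives \eqref{e:gram}, and the first identity gives the continuity in $p$.
\end{proof}

Hence the function
\[
m(t,p):=\|A_p(t)\|=\big(\Tr e^{-2tP}(p,p)\big)^{1/2}
\]
is continuous, and non-increasing in $t$. For bounded $u$ with compact support, Minkowski's inequality gives
\begin{equation}\label{mink}
\|e^{-tP}u\|\le\int_Xm(t,x)\,|u(x)|\,dv_X(x).
\end{equation}

\subsection{CR manifolds with $\R$-action}\label{sec:action}

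This subsection is needed only for Theorem~\ref{mainR}. There we assume that $T$ generates an $\R$-action which preserves $T^{1,0}X$ and the metric. We also assume that $L$ is rigid and has an invariant metric. This means that $T$ lifts to sections of $L$, and that $L$ has local CR frames with $T\mathbf s=0$ and $T\phi=0$. Only such frames are used.

The lifted action is a unitary group on $L^2(X,\mathcal E)$. It preserves $\mathscr C^\infty_c$, so $iT$ is essentially self-adjoint on this space and its closure generates the group \cite[Section VIII.4]{RS80}. The group commutes with $\dbar_{b,k}$, hence with $\Box^q_{b,k}$. Thus $iT$ and $\Box^q_{b,k}$ have a joint functional calculus.

\section{The estimate of the approximate heat kernel}\label{sec:estimate}

After covering $K$ by finitely many compact sets, we may assume that it lies in a coordinate patch $D$ which carries a CR frame $\mathbf s$ of $L$ and an orthonormal frame $\{U_j\}$ of $T^{1,0}X$, with dual frame $\{\omega^j\}$. Fix a compact neighborhood $K'\subset D$ of $K$ and put $\tau_0=\max I$. All estimates in this section are uniform for
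\begin{equation}\label{range}
p\in K',\qquad k\ge\tau_0,\qquad 0<s\le\tau_0/k.
\end{equation}
We write $\dR$ and $\dL$ for the matrices of $\dR_p^\phi$ and $\dL_p$ in the basis $\{U_j(p)\}$, and $e_j$ for the constant matrix of $\ol\omega^j\wedge$ in the frame $\{\ol\omega^J\}$.

\subsection{The unitary identification}

The model for $\dbar_{b,k}$ at $p$ is the operator
\[
\dbar_H=\sum_{j=1}^ne_j\Big(\pa_{\ol z_j}+i(\dL z)_j\pa_\theta+\frac k2(\dR z)_j\Big)
\]
on $H_n$. Let $\dbar_H^*$ be its formal adjoint for $dv_{H_n}$, and let $\Box_H=\dbar_H^*\dbar_H+\dbar_H\dbar_H^*$, acting in degree $q$.

On a ball $W\subset H_n$ centered at $0$, let $O_0$ denote any smooth scalar or matrix function, independent of $k$, which is bounded with all its derivatives uniformly in $p$. We write $O_1$ if it also vanishes at $0$, and $O_2$ if it is $O(|z|^2+|\theta|)$. By Taylor's formula,
\begin{equation}\label{taylor}
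O_1=\sum_jx_jO_0+\theta O_0,\qquad O_2=\sum_{j,l}x_jx_lO_0+\theta O_0.
\end{equation}

\begin{lem}\label{normal}
There is a ball $W$ with the following property. Each $p\in K'$ is the origin of coordinates $(z,\theta)\in W$ in which $dv_X=(1+O_1)dv_{H_n}$ and $d(p,\cdot)\le C(|z|+|\theta|)$. Moreover, $L$ has a unit frame $\mathbf s_p$ such that, in the orthonormal frame $\{\ol\omega^J\otimes\mathbf s_p^k\}$, both $\dbar_{b,k}-\dbar_H$ and $\dbar^*_{b,k}-\dbar^*_H$ have the form
\begin{equation}\label{rem}
\sum_{l=1}^{2n}O_1\pa_{x_l}+O_2\pa_\theta+kO_2+O_0.
\end{equation}
\end{lem}

\begin{proof}
An affine change of the coordinates of $D$ gives coordinates $y=(z,y_{2n+1})$ centered at $p$ with $U_j(p)=\pa_{z_j}$ and $T(p)=-\pa_{y_{2n+1}}$. We put both $\omega_0$ and $\gamma$ in radial gauge to first order. Let $\alpha=\sum\alpha_j\,dy_j$ be either form, and set
\[
\psi_\alpha=\sum_j\alpha_j(0)y_j+\frac12\sum_{j,l}\pa_{y_l}\alpha_j(0)\,y_jy_l.
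\]
Then $\alpha-d\psi_\alpha=\frac12d\alpha_p(\sum y_l\pa_{y_l},\cdot\,)+O(|y|^2)$. Since $\omega_0(\ol U_j)=0$, $i\gamma(\ol U_j)=\frac12\ol U_j\phi$ and $T^{0,1}X$ is closed under brackets, we have $d\alpha(\ol U_l,\ol U_j)=0$. Therefore
\begin{equation}\label{gauge}
i(\alpha-d\psi_\alpha)(\ol U_j)=\frac12\sum_{l=1}^nz_l\;i\,d\alpha_p(U_l,\ol U_j)+O(|z|^2+|y_{2n+1}|).
\end{equation}

Take $\theta=\psi_{\omega_0}=y_{2n+1}+O(|y|^2)$ and $\mathbf s_p=e^{\phi/2-i\psi_\gamma}\mathbf s$. The map $y\mapsto(z,\theta)$ depends smoothly on $p$ and its differential at $0$ is the identity. The inverse function theorem gives $W$, with uniform bounds, and the claims on volume and distance follow. By \eqref{forms} and \eqref{gauge},
\[
\ol U_j\theta=i(\dL z)_j+O_2,\qquad c_j:=\ol U_j(\phi/2-i\psi_\gamma)=\tfrac12(\dR z)_j+O_2.
\]
Also $\ol U_jx_l=\pa_{\ol z_j}x_l+O_1$. Since $\dbar_{b,k}=\sum e_j(\ol U_j+kc_j)+O_0$ in our frame, $\dbar_{b,k}-\dbar_H$ has the form \eqref{rem}. This form is preserved by taking formal adjoints for $dv_{H_n}$. Passing to $dv_X$ changes the adjoint of $\dbar_{b,k}$ by $O_0$, because the first-order coefficients do not involve $k$.
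\end{proof}

\subsection{The heat kernel on the Heisenberg group $H_n$}

On forms $e^{i\theta\eta}u(z)$, the operator $\dbar_H$ acts as $\sum e_j\ol Z_j$, where $\ol Z_j=\pa_{\ol z_j}+\frac12(Mz)_j$ and $M=k\dR-2\eta\dL$. For any Hermitian matrix $M$ we have $[\ol Z_j,\ol Z_l^*]=M_{jl}$. As $e_je_l^*+e_l^*e_j=\delta_{jl}$, the operator $\Box_H$ acts as
\[
\Box_M=\sum_j\ol Z_j^*\ol Z_j+\omega(M),\qquad\omega(M)=\sum_{j,l}M_{jl}e_je_l^*.
\]
Note that $\omega(\dR-2\eta\dL)=\omega^\eta_p$. Mehler's kernel with pole at $0$ is the Hermitian matrix
\[
G_M(s,z)=\frac1{(2\pi)^n}\frac{\det M}{\det(1-e^{-sM})}\exp\Big(-s\omega(M)-\Big\langle\frac M2\coth\Big(\frac{sM}2\Big)z\,\Big|\,z\Big\rangle\Big).
\]
It satisfies $G_M(s,z)=s^{-n}G_{sM}(1,z/\sqrt s)$ and $\int G_0(1,z)\,dv(z)=\mathrm{Id}$, as well as
\begin{equation}\label{mehler}
(\pa_s+\Box_M)G_M=0,\qquad\int_{\C^n}G_M(s,z)^2\,dv(z)=G_M(2s,0).
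\end{equation}
To check \eqref{mehler}, remove the factor $e^{-s\omega(M)}$ and diagonalize $M$ by a unitary change of $z$. This reduces us to one variable and one eigenvalue $a$. For the function $\frac1{2\pi}\rho(s)e^{-\beta(s)|z|^2}$, the two identities read
\[
\rho'/\rho=a/2-\beta,\qquad\beta'=a^2/4-\beta^2,\qquad\rho(s)^2=2\beta(s)\rho(2s).
\]
These hold for $\rho=a/(1-e^{-sa})$ and $\beta=\frac a2\coth\frac{sa}2$.

The following lemma is our only quantitative use of $Y(q)$.

\begin{lem}\label{schwartz}
Assume $Y(q)$. The functions $(z,\eta)\mapsto G_{\tau\dR-2\eta\dL}(1,z)$, for $p\in K'$ and $0\le\tau\le\tau_0$, form a bounded set in the Schwartz space of $\C^n\times\R$.
\end{lem}

\begin{proof}
Put $f(a)=\frac a2\coth\frac a2$ and $g(a)=\log\frac{1-e^{-a}}a$. Then $(2\pi)^nG_M(1,z)=e^{-\Psi}$, where
\[
\Psi=\omega(M)+\Tr g(M)+\langle f(M)z\mid z\rangle.
\]
For real $a$ we have $f(a)\ge1$ and $g(a)\ge a^--\log(1+|a|)$. The latter follows from $e^{-a}\le(1+a)^{-1}$ for $a\ge0$ and from $g(-a)=a+g(a)$. If $a_1\le\dots\le a_n$ are the eigenvalues of $M$, the least eigenvalue of $\omega(M)$ in degree $q$ is $a_1+\dots+a_q$. Hence
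\[
\Psi\ge\kappa(M)+|z|^2-n\log(1+|M|),\qquad\kappa(M):=\sum_{j\le q}a_j^++\sum_{j>q}a_j^-\ge0.
\]

The functions $f$ and $g$ are holomorphic near the strip $|\operatorname{Im}a|\le1$ and are $O(1+|a|)$ on it. Express $f(M)$ and $g(M)$ by Cauchy's formula on the boundary of the rectangle $|\operatorname{Re}a|\le|M|+1$, $|\operatorname{Im}a|\le1$, where $(a-M)^{-1}$ has operator norm at most $1$. This shows that each derivative of $\Psi$ in $(M,z)$ grows at most polynomially. Repeated use of $\pa e^{-\Psi}=-\int_0^1e^{-r\Psi}(\pa\Psi)e^{-(1-r)\Psi}dr$ now gives
\begin{equation}\label{Gbound}
|\pa^\alpha_{M,z}G_M(1,z)|\le C_\alpha(1+|M|+|z|)^{N_\alpha}e^{-\kappa(M)-|z|^2}
\end{equation}
for all Hermitian $M$.

The function $\kappa$ is positively homogeneous, and it is Lipschitz because the $a_j$ are. It is positive exactly when $M$ has at least $n+1-q$ positive or at least $q+1$ negative eigenvalues. So $Y(q)$ gives $\kappa(\dL)>0$ and $\kappa(-\dL)>0$. By compactness of $K'$, we get $\kappa(\tau\dR-2\eta\dL)\ge c|\eta|-C$, and the lemma follows from \eqref{Gbound}.
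\end{proof}

The lemma holds for any value of $\tau_0$, so for all $s>0$ we may define
\begin{equation}\label{Gamma}
\Gamma(s,z,\theta)=\frac1{2\pi}\int_\R e^{i\theta\eta}\,G_{k\dR-2\eta\dL}(s,z)\,d\eta.
\end{equation}
Its width in the variable $\theta$ is $\sigma:=s$. We give this width its own letter because it will be different in Section~\ref{sec:R}. Substituting $\eta=\xi/\sigma$ and using Lemma~\ref{schwartz} with $\tau=ks$, we find that in the range \eqref{range}
\begin{equation}\label{profile}
\Gamma(s,z,\theta)=\frac1{s^n\sigma}\,h\Big(\frac z{\sqrt s},\frac\theta\sigma\Big),
\end{equation}
where $h=h_{p,ks}$ stays in a bounded set of Schwartz functions. By \eqref{mehler} and Plancherel's formula,
\begin{equation}\label{model}
(\pa_s+\Box_H)\Gamma=0,\qquad\int\Gamma(s)^*\Gamma(s)\,dv_{H_n}=\Gamma(2s,0,0).
\end{equation}
Finally, Fourier inversion gives $\int\Gamma(s)\,dv_{H_n}=\int G_{ks\dR}(1,z)\,dv(z)$, so for fixed $k$
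\begin{equation}\label{mass}
\lim_{s\to0}\int\Gamma(s)\,dv_{H_n}=\mathrm{Id}.
\end{equation}

\subsection{The scaling technique}

Fix a real $\chi\in\mathscr C^\infty_c(W)$ equal to $1$ near $0$. Using the coordinates and the frame of Lemma~\ref{normal}, define
\[
B_p(s)=\chi\Gamma(s),\qquad E_p(s)=(\pa_s+\Box^q_{b,k})B_p(s).
\]
These are linear maps $\mathcal E_p\to\mathscr C^\infty_c(X,\mathcal E)$. Put $w(s)=(s^n\sigma)^{-1/2}$. It is homogeneous in $s$ of degree $-\nu$, where $\nu=(n+1)/2$.

\begin{lem}\label{approx}
For fixed $k$, the kernel $B_p(s)$ is bounded in $L^1$ and tends weakly, as $s\to0$, to the Dirac mass at $p$ times the identity. In the range \eqref{range},
\begin{gather}
\|B_p(s)\|\le Cw(s),\qquad|B_p(s)^*B_p(s)-\Gamma(2s,0,0)|\le C\sqrt s\,w(s)^2,\label{B}\\
\|E_p(s)\|_{L^1}\le\frac C{\sqrt s},\qquad\Big\|\Big(1+\frac{d(p,\cdot)^2}s\Big)^\nu E_p(s)\Big\|\le\frac{Cw(s)}{\sqrt s}.\label{E}
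\end{gather}
\end{lem}

\begin{proof}
Put $\Lambda=1+|z|/\sqrt s+|\theta|/\sigma$. We use the inequalities
\begin{equation}\label{sigma}
cs\le\sigma\le\sqrt s\le1,
\end{equation}
which give $|z|+|\theta|\le\sqrt s\,\Lambda$. Thus the densities of $\chi\,dv_X$ and $\chi^2dv_X$ with respect to $dv_{H_n}$, extended by zero, are $1+O(\sqrt s\,\Lambda)$ on all of $H_n$. The claims about $B_p$ now follow from \eqref{profile}, \eqref{model} and \eqref{mass}.

Let $\mathcal S^j$ be the set of families $u$ of matrix functions on $W$, indexed by \eqref{range}, such that
\[
|\pa_x^\alpha\pa_\theta^lu|\le C_{\alpha,l,N}\,s^{-(j+|\alpha|)/2}\sigma^{-l}\,\frac{\Lambda^{-N}}{s^n\sigma}\qquad\text{for all }\alpha,l,N.
\]
By \eqref{profile}, $\Gamma\in\mathcal S^0$. Say that an operator has \emph{weight $r$} if it maps each $\mathcal S^j$ into $\mathcal S^{j+r}$. Weights add under composition, and weight $r$ implies weight $r+1$. Leibniz' rule, \eqref{sigma} and $k\le\tau_0/s$ give the following weights, of which only the last uses $\sigma=s$:
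\[
\begin{array}{c|cccccc}
\text{operator}&\pa_\theta&k&\pa_{x_l}&O_0&x_l&\theta\\\hline
\text{weight}&2&2&1&0&-1&-2
\end{array}
\]
So $\dbar_H$ and $\dbar_H^*$ have weight $1$, while by \eqref{taylor} the operators \eqref{rem} have weight $0$. Hence $\Box^q_{b,k}-\Box_H$ has weight $1$. The same holds for $[\Box_H,\chi]$, because $[\dbar_H,\chi]$ and $[\dbar_H^*,\chi]$ are $O_0$. By \eqref{model},
\[
E_p=(\Box^q_{b,k}-\Box_H)(\chi\Gamma)+[\Box_H,\chi]\Gamma\in\mathcal S^1.
\]
This gives \eqref{E}, since $1+d(p,\cdot)^2/s\le C\Lambda^2$ and $\int\Lambda^{-N}dv_{H_n}=C_Ns^n\sigma$ for $N>2n+1$.
\end{proof}

\section{Asymptotics of the heat kernels}\label{sec:asymptotics}

We now compare $B_p$ with the true heat kernel. Write $P=\Box^q_{b,k}$, and let $A_p$ and $m$ be as in Section~\ref{sec:prelim}. The next proof uses only Lemmas~\ref{gram} and~\ref{approx} and the homogeneity of $w$.

\begin{prop}\label{compare}
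For all large $k$, all $p\in K$ and $0<t\le\tau_0/k$,
\[
\big|e^{-2tP}(p,p)-\Gamma(2t,0,0)\big|\le C\sqrt t\,w(t)^2.
\]
\end{prop}

\begin{proof}
\emph{Step 1: Duhamel's formula.} Let $p\in K'$. Since $B_p(s)$ takes values in $\mathscr C^\infty_c$, which lies in the domain of $P$, we may differentiate $e^{-(t-s)P}B_p(s)$ in $s$. This gives
\[
B_p(t)-e^{-(t-\varepsilon)P}B_p(\varepsilon)=\int_\varepsilon^te^{-(t-s)P}E_p(s)\,ds.
\]
As $\varepsilon\to0$, the term $e^{-(t-\varepsilon)P}B_p(\varepsilon)$ tends pointwise to $A_p(t)$, by Lemma~\ref{approx} and the continuity of the heat kernel. By Fatou's lemma,
\[
\|A_p(t)-B_p(t)\|\le\int_0^t\|e^{-(t-s)P}E_p(s)\|\,ds.
\]
Let $0<r<t$. Split $E_p(s)=E'+E''$, where $E'$ is the part on the set $\{x: s+d(p,x)^2\le r\}$. If this set is not empty, then $t-s\ge t-r$. So \eqref{mink}, \eqref{E} and the monotonicity of $m$ give
\[
\|e^{-(t-s)P}E'\|\le\frac C{\sqrt s}\sup_{d(p,x)\le\sqrt r}m(t-r,x).
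\]
Outside this set, $(1+d(p,x)^2/s)^\nu\ge(r/s)^\nu=w(s)/w(r)$. So \eqref{E} gives
\[
\|e^{-(t-s)P}E''\|\le\|E''\|\le\frac{Cw(r)}{\sqrt s}.
\]
Integrating in $s$, we obtain, for $p\in K'$ and $0<r<t\le\tau_0/k$,
\begin{equation}\label{key}
\|A_p(t)-B_p(t)\|\le C\sqrt t\,\Big(w(r)+\sup_{d(p,x)\le\sqrt r}m(t-r,x)\Big).
\end{equation}

\emph{Step 2: absorption.} Let $k$ be so large that $K'$ contains all points within distance $2\sqrt{\tau_0/k}$ of $K$. Put $t_0=t/2$ and $t_{j+1}=t_j-4^{-j-1}t$, so that $t_j>t/6$ for all $j$. Set
\[
m_j=\sup\big\{m(t_j,x):d(x,K)\le(2-2^{-j})\sqrt t\,\big\}.
\]
Apply \eqref{key} at time $t_j$ with $r=4^{-j-1}t$. Since $\|B_p(t_j)\|\le Cw(r)$ and $w(r)=4^{(j+1)\nu}w(t)$, we get
\[
m_j\le C_14^{j\nu}w(t)+C_1\sqrt t\;m_{j+1},
\]
with $C_1$ independent of $j$, $k$ and $t$. For large $k$ we have $C_1\sqrt{\tau_0/k}\le\frac124^{-\nu}$, and iteration gives
\[
m_0\le2C_1w(t)+2^{-j}m_j.
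\]
For fixed $k$ and $t$ the sequence $m_j$ is bounded, because $m$ is continuous on $[t/6,t]\times K'$. Letting $j\to\infty$, we conclude that $m_0\le2C_1w(t)$.

\emph{Step 3: Gram matrices.} For $p\in K$, the estimate \eqref{key} with $r=t/2$ now gives $\|A_p(t)-B_p(t)\|\le C\sqrt t\,w(t)$. As $\|B_p(t)\|\le Cw(t)$, it follows that
\[
|A_p(t)^*A_p(t)-B_p(t)^*B_p(t)|\le C\sqrt t\,w(t)^2.
\]
By \eqref{e:gram} and \eqref{B}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\in K$ and $t\in I$. Replacing $\eta$ by $k\eta$ in \eqref{Gamma}, we find
\[
\Gamma(t/k,0,0)=k^{n+1}\int_\R\mathcal K_p(t,\eta)\,d\eta.
\]
By \eqref{profile}, the integral is bounded on $K\times I$. Proposition~\ref{compare} at time $t/(2k)$ has an error of at most $C(t/k)^{-n-1/2}\le Ck^{n+1/2}$. This is \eqref{limit} for large $k$. The finitely many remaining $k$ are covered by the continuity of the kernels.

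The bound for $e^{-\frac tkP}(p,p)$ in \eqref{bound} follows from \eqref{limit}. The bound for $e^{-tP}(p,p)$ follows in turn, since by Lemma~\ref{gram} this matrix is non-negative and its trace is non-increasing in $t$.
\end{proof}

\section{With $\R$-action}\label{sec:R}

We now drop $Y(q)$ and work in the setting of Section~\ref{sec:action}. Put $\Theta=iT/k$. For fixed $b\in\R$, define by the joint functional calculus
\[
P_b=\Box^q_{b,k}+k(\Theta-b)^2,\qquad\text{so that}\quad e^{-\frac tkP_b}=e^{-t(\Theta-b)^2}e^{-\frac tk\Box^q_{b,k}}.
\]
This is a non-negative self-adjoint extension of an elliptic differential operator, so its heat kernel is smooth. The idea of adding $-T^2$ to gain ellipticity appears in \cite[Section 6]{HZ23}. Here it replaces the sharp frequency cut-off by a Gaussian one, to which the preceding argument applies.

\begin{prop}\label{gauss}
For each $b\in\R$, uniformly for $p\in K$ and $t\in I$,
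\[
k^{-(n+1)}e^{-\frac tkP_b}(p,p)=\int_\R e^{-t(\eta-b)^2}\mathcal K_p(t,\eta)\,d\eta+O(k^{-1/2}).
\]
\end{prop}

\begin{proof}
\emph{Coordinates.} Choose $D$ so that $T$ is a coordinate vector field, and choose $U_j$ and $\mathbf s$ invariant. In the proof of Lemma~\ref{normal} we then have $T=-\pa_{y_{2n+1}}$ on all of $D$. The coefficients of $\omega_0$ and $\gamma$ do not depend on $y_{2n+1}$, and their last coefficients are the constants $1$ and $0$. So $\theta-y_{2n+1}$ and $\psi_\gamma$ depend only on $z$. It follows that the frame $\{\ol\omega^J\otimes\mathbf s_p^k\}$ is invariant, that $T$ acts in it as $-\pa_\theta$, and that the coefficients in \eqref{rem} do not depend on $\theta$. For these coefficients the terms $\theta O_0$ in \eqref{taylor} are absent.

\emph{The model.} In these coordinates $P_b=\Box^q_{b,k}+V^2$, where $V=k^{-1/2}(-i\pa_\theta-kb)$. Replace $\Box_H$ by $\Box_H+V^2$, and insert the factor $e^{-s(\eta-kb)^2/k}$ in the integral \eqref{Gamma}. Take $\sigma=\sqrt{s/k}$. With $\tau=ks$ and $\eta=\xi/\sigma$, we get \eqref{profile}, where the Fourier transform of $h$ in $\theta$ is
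\[
e^{-(\xi-\sqrt\tau\,b)^2}\,G_{\tau\dR-2\sqrt\tau\,\xi\dL}(1,z).
\]
By \eqref{Gbound} and $\kappa\ge0$, these functions are bounded in the Schwartz space, whatever the Levi form. Formulas \eqref{model} and \eqref{mass} follow as before.

\emph{The error.} The new $\sigma$ satisfies \eqref{sigma}, and $w(s)=k^{1/4}s^{-\nu}$ with $\nu=(2n+1)/4$. The table of weights remains true except for its last column, which is no longer needed. The operator $V$ has weight $1$, since $k^{-1/2}\sigma^{-1}=s^{-1/2}$ and $k^{1/2}\le Cs^{-1/2}$. As $[V,\chi]$ has weight $0$, the only new term in $E_p=(\pa_s+P_b)(\chi\Gamma)$, namely $[V^2,\chi]\Gamma$, lies in $\mathcal S^1$.

Thus Lemma~\ref{approx} holds for $P_b$, and so does Proposition~\ref{compare}. At time $t/(2k)$ the error is again $O(k^{n+1/2})$. We conclude as in the proof of Theorem~\ref{main}.
\end{proof}

To recover the sharp cut-off we use the continuity theorem of Curtiss \cite{C42}. It says that if $\mu_k$ and $\mu\ne0$ are finite positive measures on $\R$ with $\int e^{a\eta}d\mu_k\to\int e^{a\eta}d\mu<\infty$ for all $a\in\R$, then $\mu_k\to\mu$ weakly. (Divide by the total masses to reduce to probability measures.)

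\begin{proof}[Proof of Theorem~\ref{mainR}]
Fix $p\in X$, $t>0$ and a unit vector $v\in T^{*0,q}_pX$, which we identify with $v\otimes\mathbf s_p^k$. Put $s=t/(4k)$, and let $A_p$ be as in Lemma~\ref{gram} for $P=P_0$. Let $\mu_k$ be the spectral measure of $\Theta$ for the vector $k^{-(n+1)/2}A_p(2s)v$.

Let $F$ be a Borel function of at most exponential growth. Then $F(\Theta)e^{-2sP_0}$ is bounded, so $F(\Theta)e^{-4sP_0}$ has the continuous kernel $A_x(s)^*F(\Theta)e^{-2sP_0}A_y(s)$. By \eqref{e:gram},
\begin{equation}\label{spec}
k^{-(n+1)}\big\langle\big(F(\Theta)e^{-\frac tkP_0}\big)(p,p)v\mid v\big\rangle=\int F\,d\mu_k.
\end{equation}
For $F(\eta)=e^{2tb\eta}$, the operator on the left is $e^{tb^2}e^{-\frac tkP_b}$. Proposition~\ref{gauss} and the continuity theorem therefore show that $\mu_k$ converges weakly to
\[
d\mu=e^{-t\eta^2}\langle\mathcal K_p(t,\eta)v\mid v\rangle\,d\eta.
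\]
For $F(\eta)=e^{t\eta^2}1_{[-\delta,\delta]}(\eta)$, the operator in \eqref{spec} is $e^{-\frac tk\Box^q_{b,k,\le k\delta}}$. This $F$ is bounded, and it is continuous outside the $\mu$-null set $\{\pm\delta\}$. Hence $\int F\,d\mu_k\to\int F\,d\mu$, and \eqref{limitR} follows by polarization.

Finally, we have the operator inequalities
\[
0\le e^{-t\Box^q_{b,k,\le k\delta}}\le e^{-\frac tk\Box^q_{b,k,\le k\delta}}\le e^{t\delta^2}e^{-\frac tkP_0}.
\]
All three kernels are continuous, since $t>0$ was arbitrary above. Testing on mollifiers shows that their values at $(p,p)$ satisfy the same inequalities. Proposition~\ref{gauss} with $b=0$ now gives the bound $Ck^{n+1}$, uniformly for $p\in K$ and $t\in I$.
\end{proof}

\end{document}
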